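\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\BZ}{\mathbb{Z}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\dual}{D}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Sub}{Sub}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
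\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title{The quivers of $d$-representation finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cluster tilting subcategory, $d$-representation finite algebra, fractionally Calabi--Yau algebra, oriented cycle, $\tau$-rigid pair}
\subjclass[2020]{16G10, 16G20, 16E35, 18G80}

\begin{abstract}
Herschend, Iyama, and Oppermann asked if the quiver of a $d$-hereditary algebra must be acyclic. Tomonaga found a counterexample which is $2$-representation infinite.

\medskip
\noindent
We show that the answer is also negative for $d$-representation finite algebras, for every $d \geqslant 2$. For $d \geqslant 3$ we determine all full subquivers of their quivers: they are precisely the finite quivers without loops.
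\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By Gabriel's theorem, a representation finite hereditary algebra has a quiver of Dynkin type. In higher homological algebra the role of these algebras is played by the following class. Let $k$ be an algebraically closed field and $d \geqslant 1$ an integer.

\begin{Definition}[{\cite{IO}}]
A finite dimensional $k$-algebra $\Gamma$ is {\em $d$-representation finite} if $\gldim \Gamma \leqslant d$ and there is a module $M$ with
\begin{align*}
  \add M & = \{\, X \in \modf \Gamma \mid \Ext^i_\Gamma( M,X ) = 0 \text{ for } 0<i<d \,\} \\
         & = \{\, X \in \modf \Gamma \mid \Ext^i_\Gamma( X,M ) = 0 \text{ for } 0<i<d \,\}.
\end{align*}
\end{Definition}

A connected {\em $d$-hereditary} algebra is either $d$-representation finite or $d$-representation infinite, see \cite{HIO}. In \cite[question 5.9]{HIO} it is asked whether its quiver is acyclic, as it is for $d=1$. Tomonaga \cite{To} gave a $2$-representation infinite counterexample, derived equivalent to a toric Fano stack.

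As far as we know, the representation finite case has remained open. The standard examples are acyclic, including the algebras of type $A$ in \cite{IO}, the tensor products of Dynkin algebras in \cite{HI1}, and the Nakayama algebras in \cite{Va}. Acyclicity also appears as a hypothesis in the theory of slices and higher APR tilting in \cite{IO}. This paper settles the representation finite case for all $d \geqslant 2$.

{\bf Oriented cycles. } We begin with the smallest value of $d$.

{\bf Theorem A. }
{\em For each $m \geqslant 3$ there is a $2$-representation finite algebra which is derived equivalent to $kD_{2m} \otimes kD_{2m}$ and whose quiver has an oriented cycle.}

{\bf Arbitrary quivers. } For larger $d$ much more is true.

{\bf Theorem B. }
{\em Let $d \geqslant 3$. A finite quiver is a full subquiver of the quiver of a $d$-representation finite algebra if and only if it has no loops.}

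Loops are excluded for every algebra of finite global dimension, see \cite{Ig}. So for $d \geqslant 3$, being $d$-representation finite forbids no further subquiver. This contrasts with the case $d=1$, where every extended Dynkin quiver is forbidden. We do not determine which subquivers occur for $d=2$.

{\bf The method. } Jacobsen and J\o rgensen \cite[sec.\ 2]{JJ}, extending \cite[sec.\ 4]{AIR}, use Calabi--Yau duality to split an extension space into two parts, both computed in the module category of a fixed cluster tilting object. This turns rigid objects into $\tau_d$-rigid pairs. We use the same idea to build objects of a derived category from pairs which can be drawn on a grid.

For Theorem A we need a version of their dimension formula which keeps track of degrees. It gives a chain of eight mutations of cluster tilting subcategories. The first subcategory has a positivity property and the last does not, and the algebra appears at the first step where the property fails. For Theorem B we realise a given quiver in the perpendicular category of a $\tau$-rigid pair, and then tilt. In both cases we finish with the following result.

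\begin{Theorem}[{\cite[thm.\ 1.3]{HI1}}]
\label{thm:HI}
Let $\Gamma$ be a connected algebra with $\gldim \Gamma \leqslant d$. If the Serre functor of its bounded derived category satisfies $\nu^\ell \cong \Sigma^{ d( \ell-1 ) }$ for some $\ell \geqslant 1$, then $\Gamma$ is $d$-representation finite.
\end{Theorem}

\begin{Remark}
\label{rmk:CY}
Let $H$ be the path algebra of a quiver of type $D_{2m}$, with any orientation, and set $\ell = 2m-1$. Then $\nu^\ell P \cong \Sigma^{ \ell-1 }P$ for each indecomposable projective module $P$. Since the quiver is a tree, an automorphism of $H$ fixing the vertices is inner. So the $\ell$-th derived tensor power of $\dual\!H$ is $\Sigma^{ \ell-1 }H$ as a complex of bimodules; compare \cite{HI1}.

Hence a tensor product $\Lambda = H_1 \otimes \cdots \otimes H_d$ of such algebras, all with the same $m$, has global dimension $d$ and satisfies $\nu^\ell \cong \Sigma^{ d( \ell-1 ) }$. The latter property is a derived invariant. By Theorem \ref{thm:HI}, {\em each algebra of global dimension at most $d$ which is derived equivalent to $\Lambda$ is $d$-representation finite.}
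\end{Remark}

Several ingredients have predecessors. Following degrees through mutations is due to Amiot and Oppermann \cite{AO}. Proposition \ref{pro:slice} is a categorical form of the passage from selfinjective quivers with potential and cuts to $2$-representation finite algebras in \cite{HI2}, and is close to the slices of \cite{IO}. Drawing a quiver in the plane and resolving its crossings is used for cluster algebras by Fomin, Igusa, and Lee \cite{FIL}.

The dimension formula is established in Section \ref{sec:formula} and applied to Theorem A in Section \ref{sec:A}. Section \ref{sec:grid} constructs the perpendicular categories needed for Theorem B, which is proved in Section \ref{sec:B}. Section \ref{sec:example} works out the case of a $2$-cycle.

\begin{Setup}
Algebras are basic and finite dimensional over $k$. Modules are finitely generated right modules, and paths in quivers are composed from left to right. We write:
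\begin{description}
\item[$\otimes$] The tensor product over $k$.
\item[$\dual$] The $k$-linear dual.
\item[$\Sigma$] The suspension of a bounded derived category.
\item[$\nu$] Its Serre functor, if the global dimension is finite.
\end{description}
\end{Setup}

\section{A dimension formula with degrees}
\label{sec:formula}

In this section and the next, $H$ is a path algebra of type $D_{2m}$ with $m \geqslant 3$. We set
\[
  \Lambda = H \otimes H, \qquad \cD = \operatorname{D}^{\rm b}( \modf \Lambda ), \qquad F = \nu^{-1}\Sigma^2, \qquad \ell = 2m-1.
\]
Remark \ref{rmk:CY} gives $F^\ell \cong \Sigma^2$. Hence $F$ acts freely on the isomorphism classes of indecomposable objects, and $\cD( X,F^iY ) = 0$ for $|i| \gg 0$. Serre duality reads
\begin{equation}
\label{equ:Serre}
  \cD( X,\Sigma Y ) \cong \dual\!\cD( Y,\Sigma F^{-1}X ).
\end{equation}

\begin{Definition}
Let $\cU = \add \{\, F^iT \mid i \in \BZ \,\}$ for some $T \in \cD$. Then $\cU$ is {\em rigid} if $\cD( \cU,\Sigma\cU ) = 0$, and {\em cluster tilting} if $\cU = \{\, Y \in \cD \mid \cD( \cU,\Sigma Y ) = 0 \,\}$.
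\end{Definition}

Such a subcategory is functorially finite, so by \eqref{equ:Serre} a cluster tilting subcategory is $2$-cluster tilting in the sense of \cite{IY}. It satisfies $\Sigma^2\cU = \cU$, whence
\begin{equation}
\label{equ:odd}
  \cD( \cU,\Sigma^j\cU ) = 0 \quad \text{for odd } j.
\end{equation}
Let $\modf \cU$ be the category of finitely presented contravariant functors on $\cU$. Its objects have finite length.

\begin{Theorem}[{\cite[thm.\ 3.1, thm.\ 3.10, cor.\ 6.4]{IY}}]
\label{thm:IY}
Let $\cU$ be cluster tilting.
\begin{enumerate}
\item Each $X \in \cD$ sits in a triangle $U_1 \to U_0 \to X \to \Sigma U_1$ with $U_i \in \cU$. The functor $GX = \cD( -,X )|_{\cU}$ induces an equivalence $\cD/[ \Sigma\cU ] \to \modf \cU$.
\item For each indecomposable $X \in \cU$ there are triangles
\begin{equation}
\label{equ:AR}
  X \xrightarrow{a} B \to K \to \Sigma X, \qquad
  K \to B' \xrightarrow{b} FX \to \Sigma K
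\end{equation}
with $B,B' \in \cU$, where $a$ is minimal left almost split in $\cU$ and $b$ is minimal right almost split in $\cU$.
\end{enumerate}
\end{Theorem}

Fix a cluster tilting subcategory $\cU$. Let $e( X,Y )$ be the dimension of the space of morphisms $X \to \Sigma Y$ which factor through $\Sigma\cU$. Note that $e( FX,FY ) = e( X,Y )$. The following is the counterpart in $\cD$ of the formula in \cite[sec.\ 2]{JJ}, and is proved in the same way.

\begin{Proposition}
\label{pro:formula}
For $X,Y \in \cD$ we have
\[
  \dim_k \cD( X,\Sigma Y ) = e( X,Y ) + e( Y,F^{-1}X ).
\]
\end{Proposition}

\begin{proof}
The triangle in Theorem \ref{thm:IY}(i) gives an exact sequence
\begin{equation}
\label{equ:long}
  \cD( U_0,Y ) \to \cD( U_1,Y ) \to \cD( X,\Sigma Y ) \xrightarrow{\rho} \cD( U_0,\Sigma Y ).
\end{equation}
A morphism in the kernel of $\rho$ factors through $\Sigma U_1$. Conversely, a morphism factoring through $\Sigma\cU$ is in the kernel because $\cU$ is rigid. So the kernel has dimension $e( X,Y )$.

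By \eqref{equ:Serre}, the dual of $\rho$ is $\cD( Y,\Sigma F^{-1}U_0 ) \to \cD( Y,\Sigma F^{-1}X )$. Since $\Sigma F^{-1}U_0 \to \Sigma F^{-1}X$ is a right $\Sigma\cU$-approximation, this map has rank $e( Y,F^{-1}X )$.
\end{proof}

For $M \in \modf \cU$, pick $f : U_1 \to U_0$ such that $Gf$ is a minimal projective presentation of $M$, and let $X_M$ be the cone of $f$. Then $GX_M \cong M$, and $X_M$ has no non-zero summand in $\Sigma\cU$. In particular, $X_M$ is indecomposable if $M$ is. Write $S_E$ for the simple module at an indecomposable object $E \in \cU$.

\begin{Lemma}
\label{lem:dictionary}
Let $M \in \modf \cU$ and $Y \in \cD$, and let $E \in \cU$ be indecomposable.
\begin{enumerate}
\item If $\Ext^1( M,N ) = 0$ for each quotient $N$ of $GY$, then $e( X_M,Y ) = 0$.
\item If $\Ext^1( M,S_E ) \neq 0$, then $\cD( X_M,\Sigma E ) \neq 0$.
\item If $\Ext^1( S_{FE},M ) \neq 0$, then $\cD( \Sigma E,X_M ) \neq 0$.
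\end{enumerate}
\end{Lemma}

\begin{proof}
(i): This is the criterion of \cite[prop.\ 5.8]{AS}; we include the argument. If $e( X_M,Y ) \neq 0$, then by \eqref{equ:long} some morphism $GU_1 \to GY$ does not factor through $Gf$. Choose a quotient $N$ of $GY$ of minimal length admitting a morphism $g : GU_1 \to N$ which does not factor through $Gf$. Let $S \subseteq N$ be simple. By minimality we can subtract from $g$ a morphism factoring through $Gf$ so that its image lies in $S$. Then $g$ vanishes on the radical of $GU_1$, which contains the kernel of $Gf$. So $g$ defines a non-zero element of $\Ext^1( M,N )$.

(ii): The assumption says that $E$ is a summand of $U_1$. If the component $X_M \to \Sigma E$ of $X_M \to \Sigma U_1$ were zero, then the projection $U_1 \to E$ would factor through $f$. This is impossible because $f$ is in the radical.

(iii): Take the triangles \eqref{equ:AR} with $X = E$. Then $GB \to GB' \to GFE$ is the start of a projective resolution of $S_{FE}$. So $\Ext^1( S_{FE},M )$ is the homology of
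\[
  \cD( FE,X_M ) \to \cD( B',X_M ) \to \cD( B,X_M ).
\]
If $\cD( \Sigma E,X_M ) = 0$, then $\cD( K,X_M ) \to \cD( B,X_M )$ is injective by the first triangle. The homology then vanishes by the second.
\end{proof}

\section{Proof of Theorem A}
\label{sec:A}

\begin{Definition}
Let $\cU$ be cluster tilting. A {\em path} $X \rightsquigarrow Y$ in $\cU$ is a sequence $X \to \cdots \to Y$ of one or more non-zero radical morphisms between indecomposable objects of $\cU$. Their composition may be zero. We say that $\cU$ is
\begin{enumerate}
\item {\em positive} if each path $X \rightsquigarrow F^iX$ has $i > 0$,
\item {\em non-negative} if each path $X \rightsquigarrow F^iX$ has $i \geqslant 0$.
\end{enumerate}
\end{Definition}

\begin{Lemma}
\label{lem:paths}
In \eqref{equ:AR}, each indecomposable summand $Y$ of $B \oplus B'$ admits paths $X \rightsquigarrow Y \rightsquigarrow FX$.
\end{Lemma}

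\begin{proof}
All components of $a$ and $b$ are non-zero and radical. Let $g$ be the composition $B \to K \to B'$. It is radical because $bg = 0$ and $b$ is right minimal.

Let $i : Y \to B$ be the inclusion of an indecomposable summand, and suppose $gi = 0$. Then $Y \to K$ factors through $\Sigma^{-1}FX$, so it is zero by \eqref{equ:odd}. Hence $i$ factors through the radical morphism $a$, a contradiction. Dually, $pg \neq 0$ for each projection $p$ of $B'$ onto an indecomposable summand. The components of $a$, $g$, and $b$ now give the paths.
\end{proof}

\begin{Proposition}
\label{pro:slice}
Let $\cU$ be a non-negative cluster tilting subcategory. Then $\cU$ contains a tilting complex $T$ such that $\Gamma = \End_{\cD}( T )$ is $2$-representation finite. If $\cU$ is not positive, then the quiver of $\Gamma$ has an oriented cycle.
\end{Proposition}

\begin{proof}
{\em Choice of $T$.} Let $X_1, \ldots, X_n$ represent the $F$-orbits of indecomposable objects in $\cU$. If $\cD( X_r,F^iX_s ) \neq 0$ for some $i$, draw an edge from $r$ to $s$ whose weight $w_{rs}$ is the least such $i$. No closed walk has negative weight, since $\cU$ is non-negative. Let $p_s$ be the least weight of a walk ending in $s$. Then $p_s \leqslant p_r + w_{rs}$, so $T = \bigoplus_s F^{p_s}X_s$ satisfies
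\begin{equation}
\label{equ:slice}
  \cD( T,F^iT ) = 0 \quad \text{for } i<0.
\end{equation}
If $X$ is an indecomposable summand of $T$, then Lemma \ref{lem:paths} and \eqref{equ:slice} show that the objects $B,B'$ in \eqref{equ:AR} belong to $\add( T \oplus FT )$.

{\em Self extensions.} We have $\cD( T,\Sigma^jT ) = 0$ for odd $j$ by \eqref{equ:odd}. For $s>0$, both
\[
  \cD( T,\Sigma^{-2s}T ) \cong \cD( T,F^{-s\ell}T )
  \quad \text{and} \quad
  \cD( T,\Sigma^{2s}T ) \cong \dual\!\cD( T,F^{-1-(s-1)\ell}T )
\]
vanish by \eqref{equ:slice}.

{\em Global dimension.} Let $X$ be an indecomposable summand of $T$, and apply $\cD( T,F^{-1}- )$ to \eqref{equ:AR}. By \eqref{equ:odd} and \eqref{equ:slice} we get an exact sequence
\[
  0 \to \cD( T,F^{-1}B ) \to \cD( T,F^{-1}B' ) \to \cD( T,X ).
\]
The cokernel of the last map is the simple $\Gamma$-module at $X$. The terms are projective, because $F^{-1}B$ and $F^{-1}B'$ are in $\add( F^{-1}T \oplus T )$ and $\cD( T,F^{-1}T ) = 0$. Hence $\gldim \Gamma \leqslant 2$.

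{\em Generation.} Suppose $\cD( T,\Sigma^jZ ) = 0$ for all $j$. We claim that $\cD( FT,\Sigma^jZ ) = 0$ for all $j$. If not, we can suspend $Z$ so that $\cD( FT,Z ) \neq 0$ and $\cD( \Sigma FT,Z ) = 0$. The socle of the $\End_{\cD}( FT )$-module $\cD( FT,Z )$ provides an indecomposable summand $X$ of $T$ and a non-zero morphism $\varphi : FX \to Z$ which is annihilated by all radical morphisms $FT \to FX$. Since $B' \in \add( T \oplus FT )$, we get $\varphi b = 0$. So $\varphi$ factors through $\Sigma K$. But $\cD( \Sigma B,Z ) = \cD( \Sigma^2X,Z ) = 0$, so $\cD( \Sigma K,Z ) = 0$. This contradiction proves the claim.

Iterating and using $F^\ell \cong \Sigma^2$ gives $\cD( \cU,\Sigma^jZ ) = 0$ for all $j$. Hence $Z \in \cU$, and then $Z = 0$.

Now let $Y \in \cD$ be arbitrary. The complex $\RHom( T,Y )$ is perfect over $\Gamma$ because $\gldim \Gamma < \infty$. The cone $Z$ of the counit $\RHom( T,Y ) \otimes^{\rm L}_\Gamma T \to Y$ is therefore in $\cD$. It satisfies $\cD( T,\Sigma^jZ ) = 0$ for all $j$, so it is zero. Thus $Y$ is in the thick subcategory generated by $T$.

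We have shown that $T$ is a tilting complex, and $\Gamma$ is $2$-representation finite by Remark \ref{rmk:CY}.

{\em The cycle.} If $\cU$ is not positive, then there is a path $Y \rightsquigarrow Y$. By \eqref{equ:slice} all its objects lie in $\add F^iT$ for a single $i$. This gives a cycle of non-zero radical morphisms between indecomposable projective $\Gamma$-modules, hence an oriented cycle in the quiver.
\end{proof}

The next result says that one mutation cannot lead from a positive subcategory to one with a path of negative degree.

\begin{Proposition}
\label{pro:mutation}
Let $\cU$ be a positive cluster tilting subcategory, and let $\cV$ be obtained from $\cU$ by removing the $F$-orbit of an indecomposable object $X$. Let $Y \notin \cU$ be an indecomposable object such that
\[
  \cU' = \add\big( \cV \cup \{\, F^iY \mid i \in \BZ \,\} \big)
\]
is rigid. Then $\cU'$ is cluster tilting and non-negative.
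\end{Proposition}

\begin{proof}
Consider the triangles \eqref{equ:AR}. If $F^iX$ were a summand of $B \oplus B'$, then Lemma \ref{lem:paths} and positivity would give $i>0$ and $1-i>0$. So $B,B' \in \cV$. In particular, each radical morphism between objects in the orbit of $X$ factors through $\cV$, and each module in $\modf \cU$ which vanishes on $\cV$ is semisimple.

{\em $\cU'$ is cluster tilting.} The second triangle gives $G\Sigma K \cong S_{FX}$. Since $a$ is left minimal, $K$ has no non-zero summand in $\cU$. So $K$ is indecomposable. Let $Z \notin \cU$ be indecomposable with $\cD( \cV,\Sigma Z ) = 0$. Then $G\Sigma Z$ is indecomposable and vanishes on $\cV$, so it is the simple module at an object in the orbit of $X$. By Theorem \ref{thm:IY}(i), $Z$ is in the orbit of $K$.

This applies to $Y$, so we can assume $Y = K$. It also shows that an indecomposable object $Z$ with $\cD( \cU',\Sigma Z ) = 0$ is either in $\cU'$ or in the orbit of $X$. The latter is excluded by $\cD( K,\Sigma X ) \neq 0$.

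{\em Factorisations.} The triangles and the rigidity of $\cU$ show that morphisms from $\cV$ to $K$ factor through $B$, and that morphisms from $K$ to $\cV$ factor through $B'$.

Moreover, each radical morphism $h : K \to F^iK$ factors through $\cV$. To see this, note that $\cD( B,\Sigma F^iX ) = 0$, so $h$ extends to a morphism from the first triangle to its image under $F^i$. Let $h_0 : X \to F^iX$ be the first component. If $h_0$ is radical, then it factors through $a$. The composition $K \to F^iK \to \Sigma F^iX$ is then zero, so $h$ factors through $F^iB$. If $h_0$ is not radical, then $i=0$ and $h_0 - \lambda$ is radical for a non-zero scalar $\lambda$. By the same argument the automorphism $h - \lambda$ of $K$ factors through $B$, which contradicts $K \notin \cU$.

{\em $\cU'$ is non-negative.} Consider a path $Z \rightsquigarrow F^iZ$ in $\cU'$. If it stays in $\cV$, then $i>0$. Otherwise we can rotate it and apply a power of $F$ so that $Z = K$. By the last paragraph we can also assume that no two consecutive objects are in the orbit of $K$. Cutting the path at its visits to this orbit, it is enough to prove $j \geqslant 0$ for a path
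\[
  K \to V_1 \to \cdots \to V_s \to F^jK
\]
with $s \geqslant 1$ and all $V_t \in \cV$. By the factorisations, there are indecomposable summands $C'$ of $B'$ and $C$ of $B$ with non-zero morphisms $C' \to V_1$ and $V_s \to F^jC$. After omitting isomorphisms, Lemma \ref{lem:paths} gives a path
\[
  X \rightsquigarrow C' \to V_1 \to \cdots \to V_s \to F^jC \rightsquigarrow F^{j+1}X
\]
in $\cU$. Hence $j+1>0$.
\end{proof}

{\it Proof }(of Theorem A).
Since $m \geqslant 3$, we can orient $D_{2m}$ so that $\proj H$ contains a chain of irreducible morphisms $P_0 \to P_1 \to P_2 \to P_3$. Write $T_{ab} = P_a \otimes P_b$ for the indecomposable projective $\Lambda$-modules.

The subcategory $\cU = \add \{\, F^i\Lambda \mid i \in \BZ \,\}$ is cluster tilting by \cite[thm.\ 1.23]{Iy}. Since $\gldim \Lambda = 2$, we have $\cD( \Lambda,F^i\Lambda ) = 0$ for $i<0$. The quiver of $\Lambda$ is acyclic, so $\cU$ is positive.

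The algebra $\bigoplus_i \cD( \Lambda,F^i\Lambda )$ is the tensor algebra over $\Lambda$ of
\[
  \Ext^2_\Lambda( \dual\!\Lambda,\Lambda ) \cong \Ext^1_H( \dual\!H,H ) \otimes \Ext^1_H( \dual\!H,H ),
\]
see \cite[sec.\ 4]{Am}. The top of the bimodule $\Ext^1_H( \dual\!H,H )$ is spanned by the reversed arrows of the preprojective algebra of $H$. So the arrows in the quiver of the category $\cU$ are the $F$-translates of
\[
  T_{ab} \to T_{a'b}, \qquad T_{ab} \to T_{ab'}, \qquad T_{a'b'} \to FT_{ab},
\]
where $P_a \to P_{a'}$ and $P_b \to P_{b'}$ are irreducible in $\proj H$. Define ten objects by
\[
  \begin{array}{lllll}
    E_0 = F^{-1}T_{12}, & E_1 = T_{01}, & E_2 = T_{00}, & E_3 = T_{10}, & E_4 = T_{20}, \\[1mm]
    E_5 = F^{-1}T_{31}, & E_6 = F^{-1}T_{32}, & E_7 = F^{-1}T_{33}, & E_8 = F^{-1}T_{23}, & E_9 = T_{12}.
  \end{array}
\]
Note that $E_9 = FE_0$. In the cyclic list $12, 01, 00, 10, 20, 31, 32, 33, 23$, only consecutive pairs differ by $\pm( 1,0 )$, $\pm( 0,1 )$, or $\pm( 1,1 )$. Hence the only arrows between the orbits of these objects are the $F$-translates of
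\begin{equation}
\label{equ:zigzag}
  E_0 \to E_1 \leftarrow E_2 \to E_3 \to E_4 \leftarrow E_5 \to E_6 \to E_7 \leftarrow E_8 \to E_9.
\end{equation}
The composition $E_2 \to E_3 \to E_4$ is non-zero. Moreover, $E_2,E_3,E_4$ are the only indecomposable objects of $\cU$ with non-zero morphisms from $E_2$ and to $E_4$. The same holds for $E_5 \to E_6 \to E_7$. So the quotient of $\cU$ by all indecomposable objects other than the $E_r$ is the path category of \eqref{equ:zigzag}, with no relations. Its modules form a Serre subcategory of $\modf \cU$.

For $1 \leqslant r \leqslant 8$, let $M_r$ be the indecomposable module over this path category with support $E_1, \ldots, E_r$, and set $X_r = X_{M_r}$. We claim that
\begin{equation}
\label{equ:e_zero}
  e( X_r,F^iX_s ) = 0 \quad \text{for all } i \in \BZ \text{ and } 1 \leqslant r,s \leqslant 8.
\end{equation}
We check the condition in Lemma \ref{lem:dictionary}(i). For $i \neq 0$, the supports of $M_r$ and $GF^iX_s$ are disjoint and not joined by an arrow, so it holds. For $i=0$ we compute over the hereditary category \eqref{equ:zigzag}. Two interval modules with the same left end have no extensions, so $\Ext^1( M_r,M_s ) = 0$. Then $\Ext^1( M_r,- )$ also vanishes on the quotients of $M_s$. This proves \eqref{equ:e_zero}.

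For $0 \leqslant r \leqslant 8$, let $\cU_r$ be obtained from $\Sigma\cU$ by replacing the orbits of $\Sigma E_1, \ldots, \Sigma E_r$ with those of $X_1, \ldots, X_r$. Then $\cU_r$ is rigid. Indeed, $\cD( X_s,\Sigma F^iX_t ) = 0$ by Proposition \ref{pro:formula} and \eqref{equ:e_zero}. If $E \in \cU$ is indecomposable with $\Sigma E \in \cU_r$, then $\cD( \Sigma E,\Sigma X_s ) \cong M_s( E ) = 0$ for $s \leqslant r$. The extensions in the other direction vanish by \eqref{equ:Serre}. Note also that $X_r \notin \cU_{r-1}$, since $GX_r$ has length $r$.

The subcategory $\cU_0 = \Sigma\cU$ is cluster tilting and positive. On the other hand, the interval modules with supports $E_0, \ldots, E_8$ and $E_1, \ldots, E_9$ show that
\[
  \Ext^1( M_8,S_{E_0} ) \neq 0, \qquad \Ext^1( S_{FE_0},M_8 ) \neq 0.
\]
By Lemma \ref{lem:dictionary}(ii) and (iii), there are non-zero morphisms
\[
  \Sigma E_0 \to X_8 \to \Sigma E_0.
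\]
Both objects belong to $\cU_8$, and they are not isomorphic. So $\cU_8$ is not a positive cluster tilting subcategory.

Let $r \geqslant 1$ be minimal such that $\cU_r$ is not a positive cluster tilting subcategory. Proposition \ref{pro:mutation}, applied to $\cU_{r-1}$ with $X = \Sigma E_r$ and $Y = X_r$, shows that $\cU_r$ is cluster tilting and non-negative. It is therefore not positive, and Proposition \ref{pro:slice} gives the required algebra.
\hfill $\Box$

\section{Perpendicular categories in a grid}
\label{sec:grid}

Let $A$ be an algebra. A morphism $f : P_1 \to P_0$ in $\proj A$ is {\em rigid} if each morphism $P_1 \to P_0$ has the form $uf + fv$ for endomorphisms $u$ and $v$. Equivalently, $f$ is a two-term presilting complex. Such complexes correspond to $\tau$-rigid pairs $( M,P )$, where $M$ is the cokernel of $f$, see \cite[sec.\ 3]{AIR}. The subcategory
\begin{align*}
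  \cW( f ) & = \{\, X \in \modf A \mid \Hom_A( f,X ) \text{ is bijective} \,\} \\
  & = \{\, X \in \modf A \mid \Hom_A( M,X ) = \Hom_A( X,\tau M ) = \Hom_A( P,X ) = 0 \,\}
\end{align*}
is called {\em $\tau$-perpendicular}. It is equivalent to the module category of an algebra, see \cite{Ja}.

\begin{Definition}
We write $B \preceq A$ if $\modf B$ is equivalent to $\cW( f )$ for a rigid morphism $f$ in $\proj A$.
\end{Definition}

A $\tau$-perpendicular subcategory of a $\tau$-perpendicular subcategory is again $\tau$-perpendicular by \cite[cor.\ 6.7]{BH}. So $\preceq$ is transitive. The rigid morphism $eA \to 0$ shows that $A/AeA \preceq A$ for each idempotent $e$.

\begin{Lemma}
\label{lem:split}
Let $A$ be given by a quiver with relations. Let $\alpha_i : u_i \to v$ for $1 \leqslant i \leqslant r$ be distinct arrows with $u_i \neq v$. Assume that each path from some $u_i$ to $v$ which is non-zero in $A$ ends with one of the $\alpha_j$. Then the representations $X$ for which
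\[
  ( \alpha_1, \ldots, \alpha_r ) : X_{u_1} \oplus \cdots \oplus X_{u_r} \to X_v
\]
is bijective form a $\tau$-perpendicular subcategory.
\end{Lemma}

\begin{proof}
The subcategory is $\cW( f )$ for the morphism $f : e_vA \to \bigoplus_i e_{u_i}A$ given by the $\alpha_i$. By assumption, each morphism with the same source and target as $f$ has the form $uf$.
\end{proof}

We call this operation {\em splitting $v$ along the $\alpha_i$}. To describe the resulting algebra, identify $X_v$ with $\bigoplus_i X_{u_i}$. There will be no loops at $v$ below. The vertex $v$ and the $\alpha_i$ disappear. Each other arrow $v \to w$ or $w \to v$ is replaced by its $r$ components $u_i \to w$ or $w \to u_i$, and the relations are read componentwise. For $r=0$ this deletes $v$, and for $r=1$ it contracts $\alpha_1$.

\begin{Lemma}
\label{lem:contract}
Let $R'$ be a finite quiver and $Z$ a set of paths of length two. Let $\Phi$ be a set of arrows which form a forest and do not occur in $Z$. If the quiver $R$ obtained by contracting $\Phi$ is acyclic, then $R'$ is acyclic and $kR/( Z ) \preceq kR'/( Z )$.
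\end{Lemma}

\begin{proof}
Contract the arrows of $\Phi$ one at a time. Suppose that at some stage there is an oriented cycle, or a second path parallel to an arrow of $\Phi$. It becomes a closed path in $R$, so it consists of arrows of $\Phi$. This is impossible in a forest. Hence each intermediate quiver is acyclic, and Lemma \ref{lem:split} applies at each step with $r=1$.
\end{proof}

\begin{Proposition}
\label{pro:grid}
Let $R$ be a finite acyclic quiver. Let $Z$ be a set of paths of length two, no two of which share an arrow or a middle vertex. Then $kR/( Z ) \preceq H \otimes H$ for a path algebra $H$ of type $D_{2m}$, for some $m$.
\end{Proposition}

\begin{proof}
{\em The grid.} Orient the line $\BZ$ by the arrows
\[
  4a \to 4a+1 \to 4a+2 \leftarrow 4a+3 \leftarrow 4a+4.
\]
Each finite interval is a full subquiver of some quiver of type $D_{2m}$. Give $\BZ^2$ the product orientation and make all unit squares commute. For a finite set $\Omega \subseteq \BZ^2$, let $A_\Omega$ be the algebra obtained by factoring out all vertices outside $\Omega$. Then $A_\Omega \preceq H \otimes H$ for a suitable $H$.

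If $\Omega$ does not contain all four corners of any unit square, then $A_\Omega$ is the path algebra of the full subquiver on $\Omega$ modulo the {\em turns}. By a turn we mean a path of length two with one horizontal and one vertical arrow.

{\em The drawing.} In the underlying graph of $R$, replace each vertex by a tree so as to get a graph $C$ whose vertices have degree at most three. Do this so that for each $\eta\zeta \in Z$, the edges $\eta$ and $\zeta$ meet in a vertex of degree three whose third edge belongs to the tree. Call these vertices {\em marked}.

Draw $C$ in the plane with its vertices at lattice points and its edges along lattice lines. Apart from common end points, edges may meet only in crossings, where one runs straight horizontally and the other straight vertically. Since crossings are allowed, we can prescribe the directions of the edges at each vertex. At a marked vertex, let $\eta$ lie to the west, $\zeta$ to the north, and the third edge to the east.

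Scale the drawing by $20$. At each crossing and each marked vertex, take coordinates centred at that point. Move the point to $( -3,-3 )$ by replacing the last eight units of each of its arms with the following polygonal lines.
\[
  \begin{array}{llll}
    \text{West:} & ( -8,0 ),\ ( -8,-3 ),\ ( -3,-3 ). \quad & \text{East:} & ( 8,0 ),\ ( 8,-3 ),\ ( -3,-3 ). \\[1mm]
    \text{South:} & ( 0,-8 ),\ ( -3,-8 ),\ ( -3,-3 ). & \text{North:} & ( 0,8 ),\ ( -3,8 ),\ ( -3,-3 ).
  \end{array}
\]
Let $\Omega$ be the set of lattice points on the new drawing. The full subquiver on $\Omega$ consists precisely of the unit segments of the drawing, and $\Omega$ does not contain all corners of a unit square.

{\em The relations.} A turn can only occur at a point where a horizontal and a vertical segment meet. Such a point is a source if both coordinates are divisible by $4$. The points $( \pm8,-3 )$ and $( -3,\pm8 )$ are also sources in $\Omega$, because the line has an arrow $-3 \to -2$. This leaves the points $( -3,-3 )$, where arrows enter from the west and south and leave to the east and north.

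So a crossing carries the two zero relations from west to north and from south to east. A marked vertex carries the single zero relation from west to north. There are no other relations.

{\em The reduction.} Split each crossing along its two incoming arrows. Lemma \ref{lem:split} applies because these are all the incoming arrows. Two of the four new arrows vanish by the relations. What remains is one arrow from west to east and one from south to north, so the crossing has disappeared.

We now have an orientation of a subdivision of $C$, with one zero relation at each marked vertex. For each arrow of $R$, select an arrow with the same direction on the corresponding subdivided edge. For an arrow occurring in $Z$, select the one at the marked vertex of its relation. For the others a selection is possible because each edge contains an unaltered straight segment of length four, which has arrows in both directions. The arrows not selected form a forest, and contracting it gives $R$. Lemma \ref{lem:contract} completes the proof.
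\end{proof}

\section{Proof of Theorem B}
\label{sec:B}

Let $Q$ be a quiver with vertices $1, \ldots, n$ and no loops. Call an arrow $i \to j$ {\em ascending} if $i<j$ and {\em descending} if $i>j$. Set
\[
  B_Q = kQ / (\, \beta\gamma \mid \beta \text{ is ascending and } \gamma \text{ is descending} \,).
\]
A non-zero path consists of descending arrows followed by ascending ones. So $B_Q$ is finite dimensional, and its quiver is $Q$.

\begin{Lemma}
\label{lem:BQ}
We have $B_Q \preceq H \otimes H$ for a path algebra $H$ of type $D_{2m}$, for some $m$.
\end{Lemma}

\begin{proof}
Let $R$ be the quiver with vertices $y_j$, $j$, $z_j$ for $1 \leqslant j \leqslant n$ and the following arrows:
\begin{enumerate}
\item $\eta_j : y_j \to j$ and $\zeta_j : j \to z_j$ for each $j$,
\item $\tilde\beta : i \to y_j$ for each ascending arrow $\beta : i \to j$ of $Q$,
\item $\tilde\gamma : i \to z_j$ for each descending arrow $\gamma : j \to i$ of $Q$.
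\end{enumerate}
All arrows increase the order $y_1, 1, y_2, 2, \ldots, y_n, n, z_1, \ldots, z_n$, so $R$ is acyclic. Let $Z = \{ \eta_1\zeta_1, \ldots, \eta_n\zeta_n \}$. By Proposition \ref{pro:grid} it is enough to show $B_Q \preceq kR/( Z )$.

First split each $y_j$ along all its incoming arrows. This replaces $\eta_j$ by the ascending arrows $\beta$ of $Q$ which end in $j$, with relations $\beta\zeta_j = 0$.

Then, for $j = 1, \ldots, n$ in this order, split $z_j$ along the arrows $\tilde\gamma$ which end in it. This replaces $\zeta_j$ by the descending arrows $\gamma$ of $Q$ which start in $j$, with relations $\beta\gamma = 0$. We must check that Lemma \ref{lem:split} applies. The descending arrows created before this step start in vertices smaller than $j$, so each arrow ending in $j$ is ascending. A path which starts in a vertex $i<j$ and ends with $\zeta_j$ therefore ends with some $\beta\zeta_j$, and is zero. This is the required condition.

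The algebra obtained after the last step is $B_Q$.
\end{proof}

The next result turns a perpendicular category into an idempotent quotient, at the cost of one tensor factor.

\begin{Proposition}
\label{pro:tilt}
Let $B \preceq A$ with $\gldim A \leqslant d-1$. Let $H$ be a connected hereditary algebra which is not semisimple. Then there is a tilting module $T$ over $\Lambda = A \otimes H$ such that $\Gamma = \End_\Lambda( T )$ satisfies:
\begin{enumerate}
\item $\gldim \Gamma \leqslant d$.
\item $\Gamma/\Gamma e\Gamma \cong B$ for an idempotent $e$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $S$ be a simple projective $H$-module. It is not injective, so $\Hom_H( \dual\!H,S ) = 0$. Write $H = S \oplus H'$ as a module and set $P = A \otimes H'$.

Since $\RHom_H( S,S ) = k$, the functor $- \otimes S$ is fully faithful on bounded derived categories. We use it to identify $\operatorname{D}^{\rm b}( \modf A )$ with the subcategory of those $Z \in \operatorname{D}^{\rm b}( \modf \Lambda )$ for which $\RHom_\Lambda( P,Z ) = 0$. Then $\modf A$ is a Serre subcategory of $\modf \Lambda$. Each of its objects $Y$ has projective dimension at most $d-1$ over $\Lambda$ and satisfies $\Hom_\Lambda( \dual\!\Lambda,Y ) = 0$.

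Let $\modf B$ be equivalent to $\cW( f )$, and let $M$ be the cokernel of $f$. Since $M$ is $\tau$-rigid, there is a functorially finite torsion pair $( \Fac M,\cF )$ in $\modf A$, where $\cF = \{\, Y \in \modf A \mid \Hom_A( M,Y ) = 0 \,\}$. In particular, $\cF = \Sub N$ for a module $N$. So $\cF$ is also a functorially finite torsion-free class in $\modf \Lambda$. The corresponding torsion class $\cT \subseteq \modf \Lambda$ is functorially finite and contains $\dual\!\Lambda$. Hence $\cT = \Fac T$ for a basic tilting module $T$; see \cite{Sm} for these facts.

The derived equivalence $\RHom_\Lambda( T,- )$ identifies $\modf \Gamma$ with the heart
\[
  \cH = \{\, Z \mid \operatorname{H}^{-1}( Z ) \in \cF,\ \operatorname{H}^0( Z ) \in \cT,\ \operatorname{H}^i( Z ) = 0 \text{ for } i \neq -1,0 \,\},
\]
see \cite[chap.\ I]{HRS}.

(i): Each object of $\cH$ is an extension of an object of $\cT$ by an object of $\Sigma\cF$. So it is enough to show $\Hom( Z,\Sigma^{d+1}Z' ) = 0$ for $Z,Z' \in \cT \cup \Sigma\cF$. If $Z = \Sigma Y$ with $Y \in \cF$, and $Z' \in \cT$, then this space is $\Ext^d_\Lambda( Y,Z' )$. It vanishes because $Y$ has projective dimension at most $d-1$. In the other three cases it is an extension space of degree at least $d+1$ between $\Lambda$-modules, and $\gldim \Lambda \leqslant d$.

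(ii): For $Z \in \cH$ we have $\Hom( P,\Sigma^iZ ) = 0$ for $i \neq 0$. So $\Hom( P,- )$ is exact on $\cH$, and its kernel is a Serre subcategory. This kernel is the heart $\cH_A$ of the torsion pair $( \Fac M,\cF )$ in $\modf A$.

View $f$ as a complex $U$ of $A$-modules in degrees $-1$ and $0$. For an $A$-module $X$, the spaces $\Hom( U,X )$ and $\Hom( U,\Sigma X )$ are the kernel and cokernel of $\Hom_A( f,X )$. The first is $\Hom_A( M,X )$, so it vanishes on $\cF$. The second vanishes on $\Fac M$ because $f$ is rigid. Hence $\Hom( U,\Sigma^iZ ) = 0$ for $Z \in \cH_A$ and $i \neq 0$, and $\Hom( U,- )$ is exact on $\cH_A$.

An object $Z$ is in the kernel of this functor if and only if $\Hom_A( M,\operatorname{H}^0( Z ) ) = 0$ and $\operatorname{H}^{-1}( Z ) \in \cW( f )$. The first condition means $\operatorname{H}^0( Z ) = 0$, since $\operatorname{H}^0( Z ) \in \Fac M$. So the kernel is $\Sigma\cW( f )$.

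Thus $\modf B$ is equivalent to a Serre subcategory of $\modf \Gamma$. Such a subcategory has the form $\modf \Gamma/\Gamma e\Gamma$, and both algebras are basic.
\end{proof}

{\it Proof }(of Theorem B).
The quiver of an algebra of finite global dimension has no loops by \cite{Ig}, so the condition is necessary.

Conversely, let $Q$ have no loops, and take $H$ from Lemma \ref{lem:BQ}. Set $A = H^{ \otimes( d-1 ) }$. Since $d \geqslant 3$, the algebra $H \otimes H$ is a quotient of $A$ by an idempotent, so $B_Q \preceq A$. Proposition \ref{pro:tilt} gives an algebra $\Gamma$ which is derived equivalent to $H^{ \otimes d }$ and satisfies $\gldim \Gamma \leqslant d$ and $\Gamma/\Gamma e\Gamma \cong B_Q$. It is $d$-representation finite by Remark \ref{rmk:CY}. The quiver $Q$ of $\Gamma/\Gamma e\Gamma$ is a full subquiver of the quiver of $\Gamma$.
\hfill $\Box$

\begin{Remark}
Let $Q$ have $s$ arrows $1 \to 2$ and one arrow $2 \to 1$. Then $e_2B_Qe_2$ has dimension $s+1$, and it is a quotient of the endomorphism algebra of an indecomposable projective $\Gamma$-module. So for $d \geqslant 3$, the indecomposable summands of the $d$-cluster tilting module of a $d$-representation finite algebra can have endomorphism algebras of arbitrarily large dimension. For $d=1$ these algebras are all equal to $k$.
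\end{Remark}

\section{An example}
\label{sec:example}

For a specific quiver, the grid in Proposition \ref{pro:grid} can be made much smaller. Let $d=3$ and let $Q$ be the $2$-cycle with arrows $\beta : 1 \to 2$ and $\gamma : 2 \to 1$. Choose path algebras $H_1$ and $H_2$ of type $D_6$ whose quivers contain the full subquivers
\[
  0 \to 1 \leftarrow 2 \to 3 \leftarrow 4
  \qquad \text{and} \qquad
  0 \to 1 \leftarrow 2 \leftarrow 3 \leftarrow 4,
\]
respectively. Let $\Omega$ consist of the sixteen lattice points on the boundary of the polygon with corners
\[
  ( 0,0 ),\ ( 4,0 ),\ ( 4,2 ),\ ( 2,2 ),\ ( 2,4 ),\ ( 0,4 ).
\]
All corners except $( 2,2 )$ are sources in $\Omega$. So the quotient of $H_1 \otimes H_2$ by the vertices outside $\Omega$ is given by a non-oriented cycle with the single zero relation
\[
  ( 2,3 ) \xrightarrow{\beta} ( 2,2 ) \xrightarrow{\zeta} ( 3,2 ).
\]
Contract all arrows except $\beta$, $\zeta$, and $\tilde\gamma : ( 2,4 ) \to ( 1,4 )$. By Lemma \ref{lem:contract} this gives the algebra with arrows
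\[
  \beta : 1 \to 2, \qquad \zeta : 2 \to z, \qquad \tilde\gamma : 1 \to z
\]
and relation $\beta\zeta = 0$. Now $\tilde\gamma$ is the only non-zero path from $1$ to $z$, so it can be contracted by Lemma \ref{lem:split}. The result is $B_Q = kQ/( \beta\gamma )$. Its two simple modules correspond to the simple module at $( 2,2 )$ and the string module on the other fifteen points of $\Omega$.

Proposition \ref{pro:tilt} now gives a tilting module over $H_1 \otimes H_2 \otimes H_1$ whose endomorphism algebra is $3$-representation finite by Remark \ref{rmk:CY}. This algebra has $216$ simple modules, and its quiver contains a $2$-cycle.

\end{document}
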